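\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Lipb}{\Lip_{\rm b}}
\newcommand{\Lipc}{\Lip_{\rm c}}
\newcommand{\Con}{{\rm C}}
\newcommand{\UC}{{\rm UC}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
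\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Lipschitz bounds and L\'evy-Khintchine structure]{Lipschitz bounds for convex Feller semigroups force a L\'evy-Khintchine structure in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study strongly continuous linear and convex Feller semigroups on a Riemannian manifold that increase Lipschitz constants by at most $O(t)$. Such a bound is the standing assumption in the construction of upper semigroup envelopes, and it holds for Markov processes whose coarse Ricci curvature is bounded below. We prove that, in dimension at least two, it forces the difference quotients of the semigroup to be locally bounded on all $\Con^2$ test functions. Nothing is assumed about the generator. It follows that the semigroup solves a Hamilton-Jacobi-Bellman equation of L\'evy-Khintchine type and that the related processes are It\^o semimartingales. For linear semigroups on $\R^d$, the pointwise generator exists and is continuous outside countably many Lipschitz hypersurfaces. We also obtain necessary and sufficient conditions for the strong continuity of a semigroup envelope. The main estimate fails in dimension one, for the $\ell^1$-distance, and without convexity.

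\smallskip
\noindent \emph{Key words:} Convex semigroup, semigroup envelope, L\'evy-Khintchine formula, coarse Ricci curvature, viscosity solution, semimartingale

\smallskip
\noindent \emph{AMS 2020 Subject Classification:} 47H20; 60J35; 49L25; 60G65
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a random system, possibly subject to model uncertainty, is known only through its transition semigroup $\SS$. One would like to speak of its drift, its volatility and its jumps, or of the sets in which these quantities range. If $\SS$ is linear and commutes with translations, this is justified by the L\'evy-Khintchine formula and, on Lie groups, by a theorem of Hunt \cite{Hunt}. Without such a symmetry it is not justified: a Brownian motion that is viewed through a rough change of coordinates, or run with a singular clock, is still a Feller process. The general theory therefore starts from an additional hypothesis. One assumes that smooth functions $u$ belong to the domain of the generator or, at least, that
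\begin{equation}\label{eq:rich}
 |\SS(t)u-u|\leq Ct\quad\text{locally uniformly, for }t\in[0,1].
\end{equation}
For linear semigroups with a rich domain, the generator is an integro-differential operator by the theorem of Courr\`ege \cite{Courrege}, and the process is a semimartingale, cf.\ \c{C}inlar et al.~\cite{CJPS} and B\"ottcher et al.~\cite{BSW}. The nonlinear theory rests on hypotheses of the same kind. They appear as regularity axioms in Alvarez et al.~\cite{AGLM} and Biton \cite{Biton}, as a domain condition in the sublinear Courr\`ege theorem of K\"uhn \cite{Kuehn}, and as the finiteness of the upper generator in the recent work of Park et al.~\cite{PCP}.

Such a hypothesis is hard to check when the semigroup comes from an abstract construction. A prime example is the upper envelope, i.e.\ the least upper bound, of a family of linear Feller semigroups, which goes back to Nisio \cite{Nisio}, see also Denk et al.~\cite{DKN}. Nendel and R\"ockner \cite{NR} construct it without any reference to generators. Their main assumption, which the envelope inherits, is the estimate
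\begin{equation}\label{eq:lip}
 \|\SS(t)u\|_\Lip\leq e^{\be t}\|u\|_\Lip.
\end{equation}
They show that a strongly continuous envelope yields viscosity solutions to an abstract Hamilton-Jacobi-Bellman (HJB) equation. As they observe in \cite[Remark 4.4]{NR}, their general results do not tell which functions can serve as test functions, and this is examined separately in each example. The same issue arises in the later framework of Goldys et al.~\cite{GNR}. We refer to Blessing et al.~\cite{BDKN} for the role of functions with Lipschitz orbits in the theory of convex semigroups. For a Markov process, \eqref{eq:lip} says that the coarse Ricci curvature is at least $-\be$, cf.\ Ollivier \cite{Ollivier} and Veysseire \cite{Veysseire}.\\

The main result of this paper is that \emph{on a Riemannian manifold of dimension at least two, \eqref{eq:lip} implies \eqref{eq:rich}} for every strongly continuous convex Feller semigroup (Theorem \ref{thm:main}). Thus, the assumption under which envelopes are constructed already contains the infinitesimal structure of a stochastic control problem. In particular, every conservative Feller process with coarse Ricci curvature bounded below on such a manifold is an It\^o semimartingale. To the best of our knowledge, this is new even for linear semigroups on $\R^2$. On the real line it is false.

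Two classical results are close to ours. Translation invariant semigroups satisfy \eqref{eq:lip} with $\be=0$, and for these \eqref{eq:rich} is the a priori estimate behind the formulas of L\'evy-Khintchine and Hunt. For the Koopman semigroup of a nonexpansive semiflow on $\R^d$, \eqref{eq:rich} follows from the theorem of K\=omura \cite{Komura} and the local boundedness of monotone operators, cf.\ Rockafellar \cite{Rockafellar}. Neither result depends on the dimension. In our setting there is no group and no deterministic motion, and the supremum over models rules out linear arguments.

The role of the dimension can be seen from a diffusion on $\R^d$ with drift $b$ and covariance $a$. Applied to the distance from a point $z$, its generator gives
\[
 b(x)\cdot\om+\frac{\tr a(x)-\om\cdot a(x)\om}{2|x-z|},\quad\text{where }\om=\frac{x-z}{|x-z|}.
\]
The distance function attains its Lipschitz constant along every ray from $z$. Hence, by \eqref{eq:lip}, this expression increases along the ray at rate at most $\be$. It involves the noise orthogonal to the ray, and for $d\geq2$ finitely many rays through $x$ detect all of the noise. We use this for the difference quotients of $\SS$. We show that, if they were very large at a single point, then the difference quotient of one fixed distance function would be very large on a ball of fixed size. This contradicts the strong continuity.\\

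Let $M$ be a connected smooth Riemannian manifold of dimension $d$ without boundary, not necessarily complete, with distance $\rho$. We fix a bounded continuous weight $\ka\colon M\to(0,\infty)$ and put $\|u\|_\ka:=\|\ka u\|_\infty$. The least Lipschitz constant of $u\colon M\to\R$ is denoted by $\|u\|_\Lip$. We write $\Lipb$ for the space of bounded Lipschitz functions, and the subscript ${\rm c}$ indicates compact support.

\begin{definition}
 A family $\SS=(\SS(t))_{t\geq0}$ of maps $\Lipb\to\Lipb$ is a \emph{convex Feller semigroup} if, for all $s,t\geq0$,
 \begin{enumerate}
  \item[(i)] $\SS(0)$ is the identity and $\SS(s+t)=\SS(s)\SS(t)$,
  \item[(ii)] $\SS(t)$ is monotone and convex with respect to the pointwise order,
  \item[(iii)] $\SS(t)(u+m)=\SS(t)u+m$ for all $u\in\Lipb$ and $m\in\R$.
 \end{enumerate}
\end{definition}

Continuity from above or below is not required. We work with the following hypotheses.
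\begin{enumerate}
 \item[(H1)] There is some $\al\geq0$ such that, for all $t\geq0$ and $u,v\in\Lipb$,
 \[
  \|\SS(t)u-\SS(t)v\|_\ka\leq e^{\al t}\|u-v\|_\ka\quad\text{and}\quad\|\SS(t)0\|_\infty\leq\al t.
 \]
 \item[(H2)] For every $r\geq0$ there is some $\be_r\geq0$ such that
 \[
  \|\SS(t)u\|_\Lip\leq\|u\|_\Lip+\be_rt
 \]
 whenever $t\in[0,1]$, $\|u\|_\infty\leq r$ and $\|u\|_\Lip\leq r$.
 \item[(H3)] $\|\SS(t)u-u\|_\ka\to0$ as $t\searrow0$ for all $u\in\Lipc$.
\end{enumerate}
A family of semigroups satisfies (H1)--(H3) \emph{uniformly} if the constants $\al$ and $\be_r$ are common to all its members and, for each $u$, the convergence in (H3) is uniform over the family.

Let us comment on these hypotheses. By (ii) and (iii), $\SS(t)$ is nonexpansive for $\|\cdot\|_\infty$, so that the first part of (H1) is automatic for $\ka=1$. The second part allows for bounded running costs. Hypothesis (H2) is weaker than \eqref{eq:lip}. All three hypotheses hold for every strongly continuous envelope in the setup of \cite{NR}. They also hold, with $\ka=1$, for every conservative Feller semigroup in the classical sense that satisfies \eqref{eq:lip}. The coefficients we obtain may be discontinuous, and we do not prove a comparison principle for the resulting equations.\\

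Section \ref{sec:quot} collects properties of difference quotients that hold in every dimension. Section \ref{sec:main} contains the proof of the main estimate, Theorem \ref{thm:main}. In Section \ref{sec:hjb}, we derive the HJB equation (Theorem \ref{thm:hjb}) and the semimartingale property (Theorem \ref{thm:semi}). Section \ref{sec:linear} shows that the difference quotients of a linear semigroup converge outside a set of codimension one (Theorem \ref{thm:linear}). Semigroup envelopes are treated in Section \ref{sec:env}. The examples in Section \ref{sec:ex} show that the assumptions and conclusions are sharp in several respects.

\section{Basic properties of difference quotients}\label{sec:quot}

For a convex Feller semigroup $\SS$ and $h\in(0,1]$, let
\[
 Q_hu:=\frac{\SS(h)u-u}{h}\quad\text{for }u\in\Lipb.
\]
In this section and the next, we fix a family of convex Feller semigroups that satisfies (H1)--(H3) uniformly. We denote by $\QQ$ the set of all operators $Q_h$, where $h\in(0,1]$ and $\SS$ ranges over the family.

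\begin{lemma}\label{lem:basic}
 Let $Q\in\QQ$, $u,v\in\Lipb$ and $x,y\in M$.
 \begin{enumerate}
  \item[a)] $Q$ is convex with $|Q0|\leq\al$. If $u-u(x)\leq v-v(x)$ on $M$, then $Qu(x)\leq Qv(x)$.
  \item[b)] If $\|u\|_\infty\leq r$, $\|u\|_\Lip\leq L\leq r$ and $u(x)-u(y)=L\rho(x,y)$, then
  \[
   Qu(x)\leq Qu(y)+\be_r\rho(x,y).
  \]
 \end{enumerate}
\end{lemma}

\begin{proof}
 Part a) is immediate from the definition and (H1). For b), let $Q=Q_h$. By (H2), $\SS(h)u(x)-\SS(h)u(y)\leq(L+\be_rh)\rho(x,y)$. Now subtract $u(x)-u(y)$ and divide by $h$.
\end{proof}

For graph Laplacians, the inequality in b) underlies the description of Ollivier's curvature by M\"unch and Wojciechowski \cite{MW}. The next lemma is the only place where (H3) enters the proof of the main estimate.

\begin{lemma}\label{lem:slow}
 Let $u\in\Lipc+\R$, and let $U\subset M$ be open and nonempty. Then,
 \[
  \sup_{Q\in\QQ}\,\inf_{x\in U}Qu(x)<\infty.
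 \]
\end{lemma}

\begin{proof}
 Fix $y\in U$ and $\psi\in\Lipc+\R$ with $0\leq\psi\leq1$, $\psi(y)=0$ and $\psi=1$ on $M\setminus U$. Let $\de:=\ka(y)e^{-\al}/4$. By (H3), there is some $t_0\in(0,1]$ such that $\|\SS(t)(u+\psi)-(u+\psi)\|_\ka\leq\de$ for all $t\leq t_0$ and all $\SS$ in the family. For $h\geq t_0/2$, we have $Q_hu\leq4\|u\|_\infty/t_0+\al$.

 Let $h<t_0/2$ and $n:=\lfloor t_0/h\rfloor$, so that $t_0/2<nh\leq t_0$. We claim that $\inf_UQ_hu\leq2/t_0$. Otherwise, $\SS(h)u\geq u+\frac1n$ on $U$. For $k=0,\ldots,n$, put
 \[
  v_k:=\SS(kh)(u+\psi),\qquad w_k:=\big(u+\tfrac kn-v_k\big)^+.
 \]
 Then, $w_0=0$. Let $k<n$. On $M\setminus U$, we have $u+\frac{k+1}n\leq u+\psi\leq v_{k+1}+\de/\ka$. On $U$, monotonicity and (H1) give
 \[
  u+\tfrac{k+1}n\leq\SS(h)\big(u+\tfrac kn\big)\leq\SS(h)(v_k+w_k)\leq v_{k+1}+e^{\al h}\|w_k\|_\ka/\ka.
 \]
 Hence, $\|w_{k+1}\|_\ka\leq\max\{\de,e^{\al h}\|w_k\|_\ka\}$, and therefore $\|w_n\|_\ka\leq e^\al\de$. Since $\psi(y)=0$, this leads to the contradiction
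 \[
  1=(u+1-v_n)(y)+(v_n-u-\psi)(y)\leq\frac{(e^\al+1)\de}{\ka(y)}\leq\frac12.\qedhere
 \]
\end{proof}

The following maximum principle will be used in Sections \ref{sec:linear} and \ref{sec:env}.

\begin{lemma}\label{lem:max}
 Let $\SS$ be a convex Feller semigroup satisfying (H1), $K\subset M$ compact, $c\in\R$ and $T>0$. Let $v,\ph\in\Lipb$ with $v\leq\ph$, $\lim_{t\searrow0}\|\SS(t)v-v\|_\ka=0$ and $\liminf_{h\searrow0}Q_h\ph\leq c$ on $K$. If the inequality
 \[
  \SS(t)v\leq\ph+ct\quad\text{for all }t\in[0,T]
 \]
 holds on $M\setminus K$, then it holds on $M$.
\end{lemma}

\begin{proof}
 By (H1) and the semigroup property, $(t,x)\mapsto\SS(t)v(x)$ is continuous. Suppose that the assertion fails. Then, for small $\ep>0$, the function $\SS(t)v(x)-\ph(x)-(c+\ep)t$ attains a positive maximum $m$ over $[0,T]\times M$ at some $(t,x)\in(0,T]\times K$. For $0<h\leq t\wedge1$,
 \[
  \ph(x)+(c+\ep)t+m=\SS(h)\SS(t-h)v(x)\leq\SS(h)\ph(x)+(c+\ep)(t-h)+m.
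 \]
 That is, $Q_h\ph(x)\geq c+\ep$ for all small $h$, a contradiction.
\end{proof}

\section{The estimate for smooth functions}\label{sec:main}

In Sections \ref{sec:main}--\ref{sec:env}, we assume that $d\geq2$. We use the dimensional constants
\[
 R:=10\sqrt d,\quad N:=4R^3,\quad\de:=\frac1{4N},\quad\tau:=\frac{\de}{8(2d+1)},\quad\eta:=\frac{\tau\de^2}{5N},\quad c_0:=\frac\eta8
\]
throughout the present section. Let $E\subset\R^d$ consist of the standard basis vectors and their negatives. Then,
\begin{equation}\label{eq:E}
 \max_{e\in E}R\,e\cdot\zeta\geq10\quad\text{for every unit vector }\zeta\in\R^d.
\end{equation}

Fix a point $o\in M$. If the distance is multiplied by a factor $\ell\geq1$, then (H1)--(H3) remain valid with different constants $\be_r$. We work in normal coordinates at $o$ for the rescaled metric. The symbols $|\cdot|$ and $\cdot$ refer to the Euclidean structure of these coordinates, and $B_s:=\{|x|<s\}$.

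\begin{lemma}\label{lem:geo}
 For sufficiently large $\ell$, the following statements hold.
 \begin{enumerate}
  \item[a)] The chart contains $\overline{B_{6N}}$. For $s\leq6N$, the set $B_s$ is the metric ball of radius $s$ about $o$, and any two of its points are joined by a unique minimizing geodesic, which lies in $B_s$. The function $\rho^2$ is smooth on $B_{6N}\times B_{6N}$.
  \item[b)] For $x,y\in B_N$, let $\si(x,y):=\exp_x(2\exp_x^{-1}y)$. Then, $y$ is the midpoint of the minimizing geodesic from $x$ to $\si(x,y)$. Moreover, $|\si(x,y)-(2y-x)|\leq1$, and $\si(x,\cdot\,)$ is $3$-Lipschitz on $B_N$ with respect to $|\cdot|$.
  \item[c)] Let $x,z\in B_N$ with $|x-z|\geq1$, and put $\om:=(x-z)/|x-z|$. There is some $q\in\R^d$ with $|q-\om|\leq\eta$ such that, whenever $x+\xi\in B_{4N}$,
  \[
   \rho(x+\xi,z)-\rho(x,z)\geq q\cdot\xi+\frac{|\xi|^2-(\om\cdot\xi)^2}{10N}-\eta|\xi|^2.
  \]
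 \end{enumerate}
\end{lemma}

\begin{proof}
 Part a) and the first claim in b) are standard properties of small geodesic balls. For the original metric, $\rho^2$ and $\si$ are smooth near $(o,o)$, and their Taylor expansions in normal coordinates start with $|x-y|^2$ and $2y-x$. After the rescaling, they become $\ell^2\rho^2(x/\ell,y/\ell)$ and $\ell\si(x/\ell,y/\ell)$. As $\ell\to\infty$, these maps converge to $|x-y|^2$ and $2y-x$, locally uniformly with all derivatives. This proves b).

 For c), let $w:=x+\xi$ and $s:=\om\cdot(w-z)=|x-z|+\om\cdot\xi$. Then, $|w-z|^2-s^2=|\xi|^2-(\om\cdot\xi)^2$ and $|w-z|+s\leq10N$, so that
 \[
  |w-z|-|x-z|\geq\om\cdot\xi+\frac{|\xi|^2-(\om\cdot\xi)^2}{10N}.
 \]
 The error $f(w):=\rho(w,z)-|w-z|$ tends to zero uniformly in $w\in B_{4N}$ and $z\in B_N$. So do its first two derivatives on $\{|w-z|\geq\frac12\}$. Hence, for large $\ell$, we have $|\nabla f(x)|\leq\eta$ and
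 \[
  |f(x+\xi)-f(x)-\nabla f(x)\cdot\xi|\leq\eta|\xi|^2.
 \]
 Here, we use Taylor's formula for $|\xi|\leq\frac12$ and the smallness of $f$ and $\nabla f(x)$ for $|\xi|>\frac12$. Now take $q:=\om+\nabla f(x)$.
\end{proof}

We fix such an $\ell$ and consider the truncated distance functions
\[
 \ph_z:=\min\{\rho(\,\cdot\,,z),5N\}\quad\text{for }z\in B_N.
\]
They are $1$-Lipschitz and belong to $\Lipc+\R$. The truncation is inactive on $B_{4N}$. For $x\in B_N$ and $r\geq0$, let $\TT_r(x)$ be the set of all $u\in\Lipb$ such that $u\leq u(x)+r$ on $M$ and, for some $p\in\R^d$ with $|p|\leq r$,
\begin{equation}\label{eq:T}
 u(x+\xi)\leq u(x)+p\cdot\xi+r|\xi|^2\quad\text{for }|\xi|\leq\tfrac12.
\end{equation}
These sets increase with $r$, and $L\TT_r(x)=\TT_{Lr}(x)$ for $L>0$. Since $\rho$ is smooth off the diagonal and $|\ph_z-\ph_{z'}|\leq\rho(z,z')$, there is a constant $C_0\geq1$ such that
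\begin{equation}\label{eq:C0}
 \ph_z\in\TT_{C_0}(y)\quad\text{and}\quad\pm(\ph_z-\ph_{z'})\in\TT_{C_0|z-z'|}(y)
\end{equation}
for all $y,z,z'\in B_N$ with $|y-z|\geq1$ and $|z-z'|\leq\frac14$.

We say that $z_1,\ldots,z_k\in B_N$ \emph{surround} the point $x\in B_N$ if $k\leq2d+1$, $|z_i-x|\geq1$ for all $i$, and
\[
 \max_i\zeta\cdot(z_i-x)\geq1\quad\text{for every unit vector }\zeta.
\]
The following lemma is the only step of the proof that requires $d\geq2$.

\begin{lemma}\label{lem:key}
 Assume that $z_1,\ldots,z_k$ surround $x$, and let $u\in\TT_{c_0}(x)$. Then, there are weights $w_i\geq0$ with sum $1$ such that
 \[
  u-u(x)\leq F:=\sum_{i=1}^kw_i\big(\ph_{z_i}-\ph_{z_i}(x)\big)\quad\text{on }M.
 \]
\end{lemma}

\begin{proof}
 Let $\om_i$ and $q_i$ be the vectors that Lemma \ref{lem:geo} c) assigns to $x$ and $z_i$. Since $|x-z_i|\leq2N$, we have
 \begin{equation}\label{eq:dir}
  \max_i\zeta\cdot\om_i\geq2\de\quad\text{for every unit vector }\zeta.
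 \end{equation}
 As $\eta\leq\de$, it follows that $\max_i\zeta\cdot q_i\geq\de$ for all such $\zeta$. Thus, the convex hull of the $q_i$ contains the closed ball of radius $\de$ about $0$. Moreover, since $d\geq2$, every $\xi\in\R^d$ is orthogonal to some unit vector $\zeta$, and \eqref{eq:dir} yields
 \begin{equation}\label{eq:trans}
  \sum_i\big(|\xi|^2-(\om_i\cdot\xi)^2\big)\geq\max_i(\om_i\cdot\zeta)^2|\xi|^2\geq4\de^2|\xi|^2.
 \end{equation}
 Let $p$ be the vector from \eqref{eq:T}. Since $|p|\leq\de/4$, $|q_i|\leq2$ and $k\tau\leq\de/8$, the vector $(p-\tau\sum_iq_i)/(1-k\tau)$ has norm at most $\de$. It is therefore a convex combination $\sum_iw_i'q_i$. The weights $w_i:=\tau+(1-k\tau)w_i'$ have sum $1$ and satisfy $w_i\geq\tau$ and $\sum_iw_iq_i=p$. By Lemma \ref{lem:geo} c) and \eqref{eq:trans},
 \[
  F(x+\xi)\geq p\cdot\xi+\Big(\frac{4\tau\de^2}{10N}-\eta\Big)|\xi|^2=p\cdot\xi+8c_0|\xi|^2\quad\text{if }x+\xi\in B_{4N}.
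 \]
 For $|\xi|\leq\frac12$, the assertion now follows from \eqref{eq:T}. For $|\xi|>\frac12$, the right-hand side is at least $3c_0|\xi|\geq c_0$. Outside $B_{4N}$, we have $F\geq3N-2N\geq c_0$. Since $u-u(x)\leq c_0$ on $M$, the proof is complete.
\end{proof}

For $Q\in\QQ$, $x\in B_N$ and $r>0$, we define
\[
 m_r(x)=m_r^Q(x):=\sup\big\{Qu(x)\,\big|\,u\in\TT_r(x)\big\}.
\]
If $Q=Q_h$, then $-\al\leq m_r(x)\leq r/h+\al$. Our aim is a bound that does not depend on $h$.

\begin{proposition}\label{prop:m}
 For every $r>0$, we have $\sup_{Q\in\QQ}\sup_{x\in B_{2R}}m_r^Q(x)<\infty$.
\end{proposition}

\begin{proof}
 Let $Q\in\QQ$ and $\mu:=\sup_{x\in B_{2R}}m_r(x)\in[-\al,\infty)$. The letter $C$ denotes constants that do not depend on $Q$. By Lemma \ref{lem:key} and Lemma \ref{lem:basic} a), for all $L>0$,
 \begin{equation}\label{eq:surround}
  m_{c_0L}(x)\leq\max_iQ(L\ph_{z_i})(x)\quad\text{if }z_1,\ldots,z_k\text{ surround }x.
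 \end{equation}
 If $x$, $y$ and $z=\si(x,y)$ belong to $B_N$, then $\ph_z(x)-\ph_z(y)=\rho(x,y)$. Hence, Lemma \ref{lem:basic} b) gives
 \begin{equation}\label{eq:ray}
  Q(L\ph_z)(x)\leq Q(L\ph_z)(y)+N\be_{5NL}.
 \end{equation}
 If, in addition, $|y-z|\geq1$, then \eqref{eq:C0} shows that
 \begin{equation}\label{eq:ray2}
  Q(L\ph_z)(x)\leq m_{C_0L}(y)+N\be_{5NL}.
 \end{equation}
 Put $r_1:=c_0r/C_0$ and $r_2:=c_0r_1/C_0$, so that $r_2\leq r$.

 \emph{Step 1. For every $e\in E$, there is a point $y_e$ with $|y_e-R^3e|<1$ and $m_{r_1}(y_e)\leq\mu+C$.}
 Let $L:=r/C_0$ and $z_0:=3R^3e$. By Lemma \ref{lem:slow}, there is a point $y_e$ with $|y_e-R^3e|<1$ and
 \[
  Q(L\ph_{z_0})(y_e)\leq C.
 \]
 For $e'\in E$, let $z_{e'}:=\si(y_e,Re')$. By Lemma \ref{lem:geo} b), this point lies in $B_N$ and has Euclidean distance at least $1$ from $y_e$ and $Re'$. Since $Re'\in B_{2R}$, the estimate \eqref{eq:ray2} yields
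 \[
  Q(L\ph_{z_{e'}})(y_e)\leq m_r(Re')+C\leq\mu+C.
 \]
 The vector $(z_0-y_e)+(z_{e'}-y_e)$ differs from $2Re'$ by at most $4$. In view of \eqref{eq:E}, the points $z_0$ and $z_{e'}$, $e'\in E$, therefore surround $y_e$. The claim follows from \eqref{eq:surround} and $\mu\geq-\al$.

 \emph{Step 2. We have $m_{r_2}\leq\mu+C$ on $B_{R^2}$.}
 Let $L:=r_1/C_0$, $x\in B_{R^2}$ and $z_e:=\si(x,y_e)$ for $e\in E$. Then, $z_e\in B_N$, $|z_e-y_e|\geq1$, and $z_e-x$ differs from $2R^3e$ by at most $2R^2+3$. By \eqref{eq:E}, the points $z_e$ surround $x$. Now, \eqref{eq:surround}, \eqref{eq:ray2} and Step 1 give
 \[
  m_{r_2}(x)\leq\max_{e\in E}Q(L\ph_{z_e})(x)\leq\max_{e\in E}m_{r_1}(y_e)+C\leq\mu+C.
 \]

 \emph{Step 3. We have $\mu\leq C$.}
 Let $L:=r/c_0$ and $\ep:=\min\{\frac14,r_2/(4LC_0)\}$. Choose $x\in B_{2R}$ with $m_r(x)\geq\mu-1$. The points of $R^2E$ surround $x$. By \eqref{eq:surround}, one of them, say $z$, satisfies
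 \[
  Q(L\ph_z)(x)\geq\mu-1.
 \]
 Let $y_0$ be the midpoint of the minimizing geodesic from $x$ to $z$. Then, $\si(x,y_0)=z$ and $|y_0-\frac12(x+z)|\leq\frac12$. Consider any $y$ with $|y-y_0|<\ep/3$, and put $z':=\si(x,y)$. Then, $y\in B_{R^2}$, $|y-z|\geq1$ and $|z'-z|<\ep$. By \eqref{eq:C0} and the choice of $\ep$,
 \[
  2L(\ph_z-\ph_{z'})\in\TT_r(x)\quad\text{and}\quad4L(\ph_{z'}-\ph_z)\in\TT_{r_2}(y).
 \]
 The convexity of $Q$ implies that
 \[
  Q(2L\ph_{z'})(x)\geq2Q(L\ph_z)(x)-Q\big(2L(\ph_z-\ph_{z'})\big)(x)\geq2(\mu-1)-\mu=\mu-2.
 \]
 By \eqref{eq:ray}, it follows that $Q(2L\ph_{z'})(y)\geq\mu-C$. Using the convexity once more, together with Step 2, we find that
 \[
  Q(4L\ph_z)(y)\geq2Q(2L\ph_{z'})(y)-Q\big(4L(\ph_{z'}-\ph_z)\big)(y)\geq2(\mu-C)-(\mu+C).
 \]
 Thus, $Q(4L\ph_z)\geq\mu-C$ on the Euclidean ball of radius $\ep/3$ about $y_0$.

 Independently of $Q$, fix finitely many open Euclidean balls of radius $\ep/6$ that cover $B_{R^2}$. Let $U$ be one of them with $y_0\in U$. Then, $\inf_UQ(4L\ph_z)\geq\mu-C$. Applying Lemma \ref{lem:slow} to the finitely many possible pairs $(z,U)$, we conclude that $\mu\leq C$.
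\end{proof}

Step 2 is modelled on the proof that a monotone operator is locally bounded in the interior of the convex hull of its domain, cf.\ \cite{Rockafellar}. We can now prove the main result.

\begin{theorem}\label{thm:main}
 Let $d\geq2$, and let $\SS$ be a convex Feller semigroup satisfying (H1)--(H3). Let $K\subset M$ be compact, $U\supset K$ open, and $r>0$. Then, there is a constant $C$ such that
 \[
  |\SS(t)u(x)-u(x)|\leq Ct\quad\text{for all }t\in[0,1]\text{ and }x\in K,
 \]
 whenever $u\in\Lipb$ satisfies $\|u\|_\infty\leq r$ and is of class $\Con^2$ on $U$ with $|\nabla u|+|\nabla^2u|\leq r$ on $U$. One constant $C$ serves for all members of a family that satisfies (H1)--(H3) uniformly.
\end{theorem}

\begin{proof}
 By compactness, it suffices to prove the estimate near a given point $o\in K$. In the coordinates introduced above, choose $s\in(0,\frac12]$ with $\overline{B_{2s}}\subset U$. There is some $r'>0$ such that $\pm u\in\TT_{r'}(x)$ for all $x\in B_s$ and all $u$ as in the statement. Indeed, \eqref{eq:T} follows from Taylor's formula for $|\xi|\leq s$, and from the bounds for $\|u\|_\infty$ and $\nabla u(x)$ for $|\xi|>s$. By convexity,
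 \[
  -2\al-m_{r'}(x)\leq2Q0(x)-Q(-u)(x)\leq Qu(x)\leq m_{r'}(x)
 \]
 for all $Q\in\QQ$ and $x\in B_s$. Proposition \ref{prop:m} completes the proof.
\end{proof}

\section{The HJB equation and the semimartingale property}\label{sec:hjb}

Let $\SS$ be a convex Feller semigroup satisfying (H1)--(H3). By Theorem \ref{thm:main}, the \emph{upper generator}
\[
 \AA u(x):=\limsup_{h\searrow0}Q_hu(x)
\]
is a locally bounded function for every $u\in\Lipb\cap\Con^2$. It is convex in $u$ and does not change if a constant is added to $u$.

We describe $\AA$ explicitly for $M=\R^d$. Let $\Theta$ be the set of all \emph{characteristics} $\theta=(k,b,a,\nu)$, where $k\geq0$, $b\in\R^d$, $a$ is a symmetric positive semidefinite matrix, $\nu$ is a measure on $\R^d\setminus\{0\}$, and
\[
 |\theta|:=k+|b|+\tr a+\int1\wedge|y|^2\,\nu({\rm d}y)<\infty.
\]
Fix $\chi\in\Con_{\rm c}^\infty$ with $1_{\{|y|\leq1/2\}}\leq\chi\leq1_{\{|y|\leq1\}}$. For $u\in\Con_{\rm c}^\infty$, let
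\begin{align*}
 L_\theta u(x):={}&-ku(x)+b\cdot\nabla u(x)+\tfrac12\tr\big(a\nabla^2u(x)\big)\\
 &+\int u(x+y)-u(x)-\chi(y)\,y\cdot\nabla u(x)\,\nu({\rm d}y).
\end{align*}
The number $k$ is the rate of jumps to infinity. We use the pointwise form of Courr\`ege's theorem \cite{Courrege}: if a linear functional on $\Con_{\rm c}^\infty$ is nonpositive on all $u$ with $u(x)=\max u$, then it is of the form $u\mapsto L_\theta u(x)$ with $\theta\in\Theta$. Once Theorem \ref{thm:main} is known, the next result follows along the lines of K\"uhn \cite{Kuehn} and of \cite[Theorem 4.5]{NR}.

\begin{theorem}\label{thm:hjb}
 Let $M=\R^d$ with $d\geq2$.
 \begin{enumerate}
  \item[a)] There is a cost function $c\colon\R^d\times\Theta\to(-\infty,\infty]$ such that
  \[
   \AA u(x)=\max_{\theta\in\Theta}\big(L_\theta u(x)-c(x,\theta)\big)\quad\text{for all }u\in\Con_{\rm c}^\infty\text{ and }x\in\R^d.
  \]
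  For every compact set $K$ and every $n\in\N$, there is a constant $C$ with $c(x,\theta)\geq n|\theta|-C$ on $K\times\Theta$. If $\SS$ is sublinear, then
  \[
   \AA u(x)=\max_{\theta\in\Theta(x)}L_\theta u(x)
  \]
  with sets $\Theta(x)\subset\Theta$ that are bounded, locally uniformly in $x$. These bounds are uniform over families that satisfy (H1)--(H3) uniformly.
  \item[b)] For $u_0\in\Lipb$, the function $u(t,x):=\SS(t)u_0(x)$ is a viscosity solution to $\partial_tu=\AA u$ in the following sense. Let $\psi$ be the sum of a function in $\Con_{\rm c}^\infty((0,\infty)\times\R^d)$ and a $\Con^1$ function of $t$. If $\psi\geq u$ with equality at $(t,x)\in(0,\infty)\times\R^d$, then $\partial_t\psi(t,x)\leq\big(\AA\psi(t)\big)(x)$. If $\psi\leq u$ with equality at $(t,x)$, the reverse inequality holds.
 \end{enumerate}
\end{theorem}

\begin{proof}
 a) Put $c(x,\theta):=\sup_{u\in\Con_{\rm c}^\infty}(L_\theta u(x)-\AA u(x))$, and fix $x$ and $u$. The map $v\mapsto\AA v(x)$ is convex and real-valued on $\Con_{\rm c}^\infty$. By the Hahn-Banach theorem, there is a linear functional $l$ with $l(v-u)\leq\AA v(x)-\AA u(x)$ for all $v$. If $v(x)=\max v$, then Lemma \ref{lem:basic} a) gives $\AA(sv)(x)\leq\al$ for all $s>0$. Letting $s\to\infty$, we see that $l(v)\leq0$. Hence, $l(v)=L_\theta v(x)$ for some $\theta\in\Theta$, and $c(x,\theta)=L_\theta u(x)-\AA u(x)$. This proves the representation.

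 For a unit vector $\zeta$, let $v_{x,\zeta}(x+y):=(|y|^2+\zeta\cdot y-1)\chi(y)$. If $\zeta\cdot b=|b|$, then
 \[
  L_\theta v_{x,\zeta}(x)=k+|b|+\tr a+\int1-\chi(y)+\chi(y)|y|^2\,\nu({\rm d}y)\geq|\theta|.
 \]
 Therefore, $c(x,\theta)\geq n|\theta|-\AA(nv_{x,\zeta})(x)$. By Theorem \ref{thm:main}, the last term is bounded uniformly in $x\in K$ and $\zeta$. If $\SS$ is sublinear, then $c$ takes only the values $0$ and $\infty$, and we put $\Theta(x):=\{\theta\,|\,c(x,\theta)=0\}$.

 b) Let $\ph:=\psi(t)$ and $v:=-\partial_t\psi(t)$. Both functions belong to $\Con_{\rm c}^\infty+\R$. By convexity, for $h\in(0,1]$,
 \[
  \SS(h)\ph-\SS(h)(\ph-v)\leq\frac{\SS(h)(\ph+hv)-\SS(h)\ph}{h}\leq\SS(h)(\ph+v)-\SS(h)\ph.
 \]
 By (H3), both outer terms tend to $v$. Since $\|\psi(t-h)-\ph-hv\|_\infty=o(h)$, we obtain
 \[
  \frac{\big(\SS(h)\psi(t-h)\big)(x)-\psi(t,x)}{h}=Q_h\ph(x)-\partial_t\psi(t,x)+o(1).
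 \]
 As $\psi(t,x)=\big(\SS(h)u(t-h)\big)(x)$, the left-hand side is nonnegative if $\psi\geq u$ and nonpositive if $\psi\leq u$. It remains to take the upper limit as $h\searrow0$.
\end{proof}

We return to a general manifold. Let $X$ be an adapted c\`adl\`ag process with values in $M$, on a filtered probability space satisfying the usual conditions. We call $X$ a \emph{model} for $\SS$ if
\[
 \E\big[u(X_{t+h})\,\big|\,\FF_t\big]\leq\SS(h)u(X_t)\quad\text{for all }t,h\geq0\text{ and }u\in\Con_{\rm c}^2.
\]
We call $X$ an \emph{It\^o semimartingale} if, for each $u\in\Con_{\rm c}^2$, the process $u(X)$ is the sum of a local martingale and an adapted process with absolutely continuous paths.

\begin{theorem}\label{thm:semi}
 If $d\geq2$, every model for $\SS$ is an It\^o semimartingale. In particular, this holds for every conservative Feller process on $M$ whose transition probabilities satisfy
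 \[
  W_1\big(p_t(x,\cdot\,),p_t(y,\cdot\,)\big)\leq e^{\be t}\rho(x,y)\quad\text{for all }t\geq0\text{ and }x,y\in M,
 \]
 where $\be\in\R$ and $W_1$ is the Wasserstein distance of order $1$.
\end{theorem}

\begin{proof}
 Let $u\in\Con_{\rm c}^2$, let $U$ be open and relatively compact, and let $T$ be the first exit time of $X$ from $U$. By Theorem \ref{thm:main}, there is a constant $C\geq0$ with $Q_h(\pm u)\leq C$ on $U$ for all $h\in(0,1]$. Let $h=2^{-n}$ and $T_n:=h\lceil T/h\rceil$. On the event $\{jh<T_n\}=\{jh<T\}$, we have $X_{jh}\in U$. Hence, the two sequences $\pm u(X_{jh\wedge T_n})-Cjh$, $j\in\N_0$, are supermartingales. Since $T_n\searrow T$, right-continuity and bounded convergence show that $\pm u(X_{t\wedge T})-Ct$ are supermartingales.

 By the Doob-Meyer theorem and its uniqueness assertion, $u(X_{t\wedge T})$ is the sum of a martingale and a predictable process $V$ such that both $Ct-V_t$ and $Ct+V_t$ are nondecreasing. Thus, $V$ has Lipschitz paths. Exhausting $M$ by sets $U$ proves the first claim. In the second claim, the transition semigroup satisfies \eqref{eq:lip}, and hence (H1)--(H3) with $\ka=1$.
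\end{proof}

\section{Existence of the generator in the linear case}\label{sec:linear}

For linear semigroups, the upper limit in the definition of $\AA$ is a limit at most points. The exceptional set is as small as the set where a convex function fails to be differentiable. By a \emph{Lipschitz hypersurface}, we mean a rotated graph of a Lipschitz function $\R^{d-1}\to\R$. For a compact neighbourhood $K$ of a point $x$, a \emph{cut-off function} is a smooth function $\psi$ with values in $[0,1]$ that vanishes near $x$ and equals $1$ outside $K$.

In this section, $M=\R^d$, and $\SS$ is linear and satisfies (H1)--(H3) with $\ka=1$. By Theorem \ref{thm:main} and linearity, for every compact set $K$ and every open set $U\supset K$,
\begin{equation}\label{eq:linbound}
 \sup_{h\in(0,1]}\sup_K|Q_hu|\leq C_{K,U}\big(\|u\|_\infty+\|u\|_{\Con^2(U)}\big).
\end{equation}
Fix an ultrafilter $\mathcal U$ on $(0,1]$ that converges to $0$. Let $V_x$ be the space of all $u\in\Lipc+\R$ that are of class $\Con^2$ near $x$. For $u\in V_x$, we put
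\[
 A^*u(x):=\inf_{s>0}\,\lim_{\mathcal U}\,\sup_{|y-x|<s}Q_hu(y),\qquad A_*u(x):=-A^*(-u)(x),
\]
and $\osc_x(u):=A^*u(x)-A_*u(x)$. Then, $\osc_x$ is a seminorm on $V_x$ that vanishes on constants.

\begin{lemma}\label{lem:cone}
 Let $z\in\R^d$ and $s>0$, and let $g\in\Lipc+\R$ be $1$-Lipschitz with $g=0$ on $\{|x-z|\leq s\}$. Put $f:=\min\{|\cdot-z|,s\}+g$. Then, the set of all $x$ with $0<|x-z|<s$ and $\osc_x(f)>0$ is covered by countably many Lipschitz hypersurfaces.
\end{lemma}

\begin{proof}
 Fix $\ep>0$ and $x_0$ with $0<|x_0-z|<s$. It suffices to find a ball $B$ about $x_0$ such that $\{x\in B\,|\,\osc_x(f)>3\ep\}$ has such a covering. For $z'$ close to $z$, let
 \[
  f_{z'}:=\min\big\{|\cdot-z'|,\,s-|z-z'|\big\}+g.
 \]
 This function is $1$-Lipschitz, because the first summand is constant outside the ball on which $g$ vanishes. As $z'\to z$, it converges to $f$ uniformly on $\R^d$ and in $\Con^2$ near $x_0$. By \eqref{eq:linbound}, there are an open ball $B$ about $x_0$ and a neighbourhood $Z$ of $z$ such that
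 \[
  f_{z'}=|\cdot-z'|\quad\text{and}\quad|Q_hf_{z'}-Q_hf|\leq\ep\quad\text{on }B
 \]
 for all $z'\in Z$ and $h\in(0,1]$.

 Let $\Gamma$ be an open circular cone around the direction $x_0-z$. If $\Gamma$ and $B$ are small enough, then, for all $x,y\in B$ with $x-y\in\Gamma$, the point
 \[
  z':=x-|x_0-z|\frac{x-y}{|x-y|}
 \]
 belongs to $Z$, and $y$ lies on the segment from $x$ to $z'$. We apply Lemma \ref{lem:basic} b) to $f_{z'}$. After shrinking $B$ once more, this gives $Q_hf(x)\leq Q_hf(y)+3\ep$ for all $h$. The condition on the pair $(x,y)$ is open, so that
 \[
  A^*f(x)\leq A_*f(y)+3\ep\quad\text{for all }x,y\in B\text{ with }x-y\in\Gamma.
 \]
 Consequently, for $q\in\Q$, the set $\{x\in B\,|\,A_*f(x)<q<A^*f(x)-3\ep\}$ contains no two points with difference in $\Gamma$. It is therefore contained in a Lipschitz hypersurface. These sets cover $\{x\in B\,|\,\osc_x(f)>3\ep\}$.
\end{proof}

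\begin{theorem}\label{thm:linear}
 Let $d\geq2$, and let $\SS$ be a linear Feller semigroup on $\R^d$ satisfying (H1)--(H3) with $\ka=1$. Then, there is a countable union $\Sigma$ of Lipschitz hypersurfaces such that
 \[
  \lim_{h\searrow0,\;y\to x}\frac{\SS(h)u(y)-u(y)}{h}=\AA u(x)\quad\text{for all }x\notin\Sigma\text{ and }u\in\Con_{\rm c}^2.
 \]
 In particular, $\AA u$ is continuous at every $x\notin\Sigma$. There are locally bounded characteristics $\theta(x)\in\Theta$ with $\AA u(x)=L_{\theta(x)}u(x)$ for all $x\notin\Sigma$ and $u\in\Con_{\rm c}^\infty$.
\end{theorem}

\begin{proof}
 For all $z\in\Q^d$ and rational $s>0$, choose a countable set of functions $g$ that contains $0$ and is uniformly dense among those admitted in Lemma \ref{lem:cone}. Let $\Sigma$ be the union of all the hypersurfaces that the lemma provides for these data, and let $x\notin\Sigma$.

 We first show that the kernel $W$ of $\osc_x$ is all of $V_x$. For rational $z$ and $s$ with $0<|x-z|<s$, the linear space $W$ contains $\min\{|\cdot-z|,s\}$, and hence also the chosen functions $g$. By \eqref{eq:linbound} and density, $W$ contains every function in $V_x$ that vanishes near $x$. Next, let $u\in V_x$ vanish at $x$ together with its first and second derivatives. Then, $u\,\chi(n(\,\cdot-x))\to0$ in $\Con^2(\R^d)$ as $n\to\infty$, and \eqref{eq:linbound} shows that $u\in W$. It remains to check that the gradients and Hessians at $x$ of the functions $|\cdot-z|$, that is, the pairs
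 \[
  \Big(\om,\frac{I-\om\om^\top}{|x-z|}\Big)\quad\text{with }\om=\frac{x-z}{|x-z|}\text{ and }z\in\Q^d\setminus\{x\},
 \]
 span all pairs of a vector and a symmetric matrix. The span is closed, so it contains $(\om,0)$ and $(0,I-\om\om^\top)$ for every unit vector $\om$. Summing over an orthonormal basis gives $(0,(d-1)I)$. Since $d\geq2$, we obtain $(0,\om\om^\top)$ for all $\om$. Thus, $W=V_x$.

 Now, let $u\in\Con_{\rm c}^2$ and $c>A^*u(x)$. There is a compact neighbourhood $K$ of $x$ such that $\sup_KQ_hu\leq c$ for arbitrarily small $h$. Let $\psi$ be a cut-off function for $x$ and $K$. By Theorem \ref{thm:main}, $Q_h\psi\leq C$ on $K$ for some $C\geq0$ and all $h$. For $T\in(0,1]$, put
 \begin{equation}\label{eq:deltaT}
  \de_T:=\sup_{t\leq T}\|\SS(t)u-u\|_\infty+|c|T.
 \end{equation}
 Then, the inequality
 \[
  \SS(t)u\leq u+\de_T\psi+(c+C\de_T)t\quad\text{for all }t\in[0,T]
 \]
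 holds outside $K$. By Lemma \ref{lem:max}, it holds everywhere. Hence, $Q_Tu\leq c+C\de_T$ on the neighbourhood $\{\psi=0\}$ of $x$. Since $\de_T\to0$ as $T\searrow0$, it follows that
 \[
  \limsup_{T\searrow0,\;y\to x}Q_Tu(y)\leq A^*u(x).
 \]
 The same holds for $-u$, and $A^*u(x)=A_*u(x)$. Therefore, the limit exists. The last assertion follows from Theorem \ref{thm:hjb} a), since $u\mapsto\AA u(x)$ is now linear.
\end{proof}

\section{Application to semigroup envelopes}\label{sec:env}

We recall the setup of Nendel and R\"ockner \cite{NR}, with the manifold $M$ as state space. Let $\UC_\ka$ be the closure of $\Lipb$ with respect to $\|\cdot\|_\ka$. Let $(S_\la)_{\la\in\La}$ be a nonempty family of semigroups of bounded, positive, linear operators on $\UC_\ka$ that are continuous from below and preserve constants. Assume that, for some $\al,\be\geq0$,
\begin{equation}\label{eq:A2}
 \|S_\la(t)u\|_\ka\leq e^{\al t}\|u\|_\ka\quad\text{and}\quad\|S_\la(t)u\|_\Lip\leq e^{\be t}\|u\|_\Lip
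\end{equation}
for all $\la\in\La$, $t\geq0$ and $u\in\Lipb$. With $\EE_hu:=\sup_\la S_\la(h)u$, the envelope is given by
\[
 \SS(t)u:=\sup\big\{\EE_{h_1}\cdots\EE_{h_n}u\,\big|\,n\in\N,\ h_i\geq0,\ h_1+\dots+h_n=t\big\}.
\]
By \cite[Lemma 2.3 and Theorem 2.5]{NR}, $\SS$ is a semigroup of monotone sublinear operators that preserve constants, and it is the least upper bound of the family. It inherits (H1) and \eqref{eq:lip} from \eqref{eq:A2}.

We assume that each $S_\la$ is strongly continuous, and we denote its upper generator by $\AA_\la$. Nothing is assumed about the domains of the generators. Three sufficient conditions for the strong continuity of $\SS$ are given in \cite[Section 3]{NR}. On manifolds, we obtain a characterization.

\begin{theorem}\label{thm:env}
 Let $d\geq2$, and assume that $M$ is compact or that $\ka$ vanishes at infinity. Then, the following statements are equivalent:
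 \begin{enumerate}
  \item[(i)] The envelope $\SS$ is strongly continuous on $\UC_\ka$.
  \item[(ii)] $\sup_\la\|S_\la(t)u-u\|_\ka\to0$ as $t\searrow0$ for all $u\in\Lipc$.
  \item[(iii)] The function $\sup_\la\AA_\la u$ is locally bounded above for all $u\in\Con_{\rm c}^\infty$.
 \end{enumerate}
 For $M=\R^d$, they hold if and only if the characteristics of the semigroups $S_\la$ are locally bounded, uniformly in $\la$.
\end{theorem}

\begin{proof}
 Since $-\SS(t)(-u)\leq S_\la(t)u\leq\SS(t)u$, statement (i) implies (ii). Under (ii), the family $(S_\la)_{\la\in\La}$ satisfies (H1)--(H3) uniformly, so that (iii) follows from Theorem \ref{thm:main}. On $\R^d$, Theorem \ref{thm:hjb} a) shows that (ii) implies the bound for the characteristics, which in turn implies (iii).

 Assume (iii). Let $x\in M$ and $\ep>0$, and let $K$ be a compact neighbourhood of $x$ on which $\rho(x,\cdot\,)\leq\ep$. Let $\psi$ be a cut-off function, and choose $C\geq0$ with $\AA_\la\psi\leq C$ on $K$ for all $\la$. Outside $K$, we have $S_\la(t)\psi\leq1=\psi$. By Lemma \ref{lem:max}, $S_\la(t)\psi\leq\psi+Ct$ on $M$ for all $t\geq0$. Taking suprema and iterating, we get $\SS(t)\psi\leq\psi+Ct$. For $u\in\Lipb$, we have $|u-u(x)|\leq\ep\|u\|_\Lip+2\|u\|_\infty\psi$, and therefore
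 \[
  |\SS(t)u(x)-u(x)|\leq\ep\|u\|_\Lip+2\|u\|_\infty Ct.
 \]
 Hence, $\SS(t)u\to u$ pointwise. The convergence is locally uniform by \eqref{eq:lip}. Since $\|\SS(t)u\|_\infty\leq\|u\|_\infty$, it also holds in $\|\cdot\|_\ka$. Now, (i) follows from the density of $\Lipb$, the Lipschitz continuity of $\SS(t)$, and the semigroup property.
\end{proof}

The next result identifies the equation solved by the envelope. Its hypothesis holds for every strongly continuous envelope if $\ka$ is bounded away from zero, for instance if $M$ is compact.

\begin{theorem}\label{thm:envgen}
 Let $d\geq2$, and assume that $\|\SS(t)u-u\|_\infty\to0$ as $t\searrow0$ for all $u\in\Lipc$. Then, for every $u\in\Con_{\rm c}^2$, the function $Hu:=\sup_\la\AA_\la u$ is locally bounded, and
 \[
  Hu\leq\AA u\leq(Hu)^*,
 \]
 where $(Hu)^*$ denotes the upper semicontinuous envelope of $Hu$.
\end{theorem}

\begin{proof}
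 Since $S_\la\leq\SS$, we have $Hu\leq\AA u$. The local boundedness follows from Theorem \ref{thm:main}, applied to $\SS$ and to one of the $S_\la$. Let $c>(Hu)^*(x)$, and let $K$ be a compact neighbourhood of $x$ with $Hu\leq c$ on $K$. Choose a cut-off function $\psi$ and $C\geq0$ with $H\psi\leq C$ on $K$. For $T\in(0,1]$, define $\de_T$ by \eqref{eq:deltaT}, and put $\ph:=u+\de_T\psi$ and $c':=c+C\de_T$. Then, $\AA_\la\ph\leq c'$ on $K$ for all $\la$, and $\SS(t)u\leq\ph+c't$ outside $K$ for $t\leq T$.

 We show by induction on $n\in\N_0$ that $v:=\EE_{h_1}\cdots\EE_{h_n}u\leq\ph+c's$ whenever $s:=h_1+\dots+h_n\leq T$. This is clear for $n=0$. Assume it for $v$, and let $t\leq T-s$. Outside $K$,
 \[
  S_\la(t)v\leq\SS(s+t)u\leq(\ph+c's)+c't.
 \]
 By Lemma \ref{lem:max}, the inequality between the outer terms holds on $M$. Taking the supremum over $\la$ completes the induction. Hence, $\SS(T)u\leq\ph+c'T$, so that $Q_Tu(x)\leq c+C\de_T$. Letting $T\searrow0$, we obtain $\AA u(x)\leq c$.
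\end{proof}

The proof of Theorem \ref{thm:hjb} b) is valid on any manifold. Hence, in the situation of Theorem \ref{thm:envgen}, the orbits of the envelope are viscosity supersolutions to $\partial_tu=Hu$ and viscosity subsolutions to $\partial_tu=(Hu)^*$. This is a version of \cite[Theorem 4.5]{NR} in which every smooth function that is constant outside a compact set is a test function.

\section{Examples and counterexamples}\label{sec:ex}

In all examples, $\ka=1$. We begin with a class of semigroups for which (H2) is automatic.

\begin{example}[Convex L\'evy semigroups on Lie groups]
 Let $M$ be a connected Lie group with a right-invariant metric and unit $1_M$. Let $\SS$ be a convex Feller semigroup that commutes with left translations. Since $\rho(gx,x)=\rho(g,1_M)$,
 \[
  \|(\SS(t)u)(g\,\cdot\,)-\SS(t)u\|_\infty\leq\|u(g\,\cdot\,)-u\|_\infty\leq\|u\|_\Lip\,\rho(g,1_M).
 \]
 Thus, (H2) holds with $\be_r=0$. In dimension at least two, Theorem \ref{thm:main} therefore extends the a priori estimate behind Hunt's theorem to all such semigroups that satisfy (H1) and (H3).
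\end{example}

\begin{example}[Dimension one and the $\ell^1$-distance]
 Let $m$ be a $1$-periodic Radon measure on $\R$ with full support that is carried by a Lebesgue null set $Z$. Let $X$ be the diffusion in natural scale with speed measure $m$, cf.\ \cite[Section V.47]{RW}. It is a time-changed Brownian motion and a continuous local martingale. Let two copies $X^x$ and $X^y$ move independently until they meet, and together afterwards. Then, $|X^x-X^y|$ is a nonnegative local martingale, so that $\E|X_t^x-X_t^y|\leq|x-y|$. This gives \eqref{eq:lip} with $\be=0$. The functions $x\mapsto\E(|X_t^x-x|\wedge1)$ are periodic and $2$-Lipschitz, and they tend to zero pointwise as $t\searrow0$. Hence, they tend to zero uniformly, and (H3) holds.

 By the occupation time formula,
 \[
  \int_0^\infty1_{\R\setminus Z}(X_t)\,{\rm d}t=0\quad\text{and}\quad\int_0^\infty1_Z(X_t)\,{\rm d}\langle X\rangle_t=0.
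 \]
 Thus, the nonzero measure ${\rm d}\langle X\rangle_t$ is singular, and $X$ is not an It\^o semimartingale. The proof of Theorem \ref{thm:semi} uses only the conclusion of Theorem \ref{thm:main}, so both theorems fail for $d=1$. Taking independent copies of $X$ as coordinates shows that they also fail on $\R^d$, for every $d$, if the Euclidean distance is replaced by the $\ell^1$-distance.
\end{example}

\begin{example}[A constant in front of the Lipschitz bound]
 Let $W$ be a Brownian motion in $\R^d$, $\ep>0$, and $\Phi(x):=(x_1+\ep x_1^+,x_2,\ldots,x_d)$. The transition semigroup of $\Phi(W)$ satisfies (H1), (H3) and $\|\SS(t)u\|_\Lip\leq(1+\ep)\|u\|_\Lip$ for all $t\geq0$. If $u\in\Con_{\rm c}^\infty$ with $u(x)=x_1$ near $0$, then $\SS(t)u(0)\sim\ep\sqrt{t/(2\pi)}$ as $t\searrow0$. Hence, the factor $e^{\be t}$ in \eqref{eq:lip} cannot be replaced by $(1+\ep)e^{\be t}$.
\end{example}

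\begin{example}[A nonconvex semigroup]
 Let $M=(\R/2\pi\mathbb Z)^d$ and $1<p<2$, and let $\SS$ be the gradient flow of $\frac1p\int|\nabla u|^p$ in $L^2(M)$. It is order preserving, and it commutes with translations and with the addition of constants. As in the first example, it does not increase Lipschitz constants. Its continuity in $L^2$ then implies (H3). Thus, all our assumptions except convexity are satisfied. If the difference quotients of $u$ are bounded, then they converge in $L^2$ to the $p$-Laplacian $\Delta_pu$, cf.\ Br\'ezis \cite[Chapter III]{Brezis}, so that $\Delta_pu$ is bounded. For $u(x)=\cos x_1$, however,
 \[
  \Delta_pu(x)=-(p-1)|\sin x_1|^{p-2}\cos x_1.
 \]
 Hence, Theorem \ref{thm:main} fails for general monotone semigroups.
\end{example}

\begin{example}[The exceptional set]
 On $\R^d$, consider the Koopman semigroup
 \[
  \SS(t)u(x):=u\big(\operatorname{sgn}(x_1)(|x_1|-t)^+,x_2,\ldots,x_d\big).
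 \]
 It satisfies (H1)--(H3), and $\AA u(x)=-\operatorname{sgn}(x_1)\partial_1u(x)$. The set $\Sigma$ in Theorem \ref{thm:linear} therefore contains the hyperplane $\{x_1=0\}$. In particular, the conclusion of Theorem \ref{thm:main} cannot be improved to the statement that $\Con_{\rm c}^\infty$ lies in the domain of the strong generator.
\end{example}

\end{document}
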